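\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\td}{\tilde d}
\newcommand{\tde}{\tilde\delta}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\bX}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\js}{\jmath^*}

\title[Weighted forms beyond Einstein manifolds]{Conformal operators on
weighted forms; their factorisation beyond Einstein manifolds}
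\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Branson--Gover operators $L_k^\ell$ on weighted differential forms
are known to factor on Einstein manifolds. We factor them explicitly,
in all orders and signatures, for every metric determined by a parallel
symmetric two-tractor. This class contains the Einstein metrics and the
special Einstein products. On a dense open set it also contains a
representative of every Riemannian conformal structure with reduced
holonomy. We then prove a converse. For each $k\geq1$ and each admissible
$\ell$, the operator $L_k^{\ell-2}$ is a left factor of $L_k^\ell$ exactly
for the metrics in this class, and $L_k^{\ell-1}$ is a left factor exactly
for Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

On a conformal manifold of dimension $n\geq3$, Branson and Gover \cite{BG}
constructed invariant differential operators
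$$
L_k^\ell:\cE^k[w]\to\cE^k[w-2\ell],\qquad w=\ell-\be,\qquad
\be:=\tfrac n2-k,
$$
between density-valued $k$-forms, with leading part
\begin{equation}\label{lead}
L_\circ^\ell:=(\be+\ell)(\de d)^\ell+(\be-\ell)(d\de)^\ell .
\end{equation}
For $k=0$ they are multiples of the GJMS operators \cite{GJMS}. For $w=0$
they give the detour complexes, and they govern the Dirichlet problem for
harmonic forms on Poincar\'e--Einstein manifolds \cite{AG}.

Closed formulae for these operators are scarce. The GJMS operators of an
Einstein metric are products of second order operators \cite{Go,FG}.
Gover and \v Silhan proved the same for the $L_k^\ell$, first for $w=0$
\cite{GS0} and then for all weights \cite[Theorem 1.1]{GS}. Fischmann and
Somberg \cite{FS} gave another proof. Outside the Einstein case, Branson
\cite{Br} and Hong \cite{Ho} computed the operators on forms over products
of spheres, using representation theory. For $k=0$, Case and Malchiodi
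\cite{CM} found a factorisation into operators of orders two and four on
the \emph{special Einstein products} of \cite{GL}. These are the products
$g_1\oplus g_2$ with $\operatorname{Ric}(g_1)=(n_1-1)\kappa g_1$ and
$\operatorname{Ric}(g_2)=-(n_2-1)\kappa g_2$, where $n_i$ are the
dimensions of the factors.

Our aim is to determine how far the Einstein hypothesis can be relaxed.
Let $P$ be the Schouten tensor and $J$ its trace, and put
$\mu:=-J/(n+2)$ and $\mu_a:=\na_a\mu$. We call a metric \emph{quadric} if
\begin{align}
\na_aP_{bc}&=-(\mu_ag_{bc}+\mu_bg_{ac}+\mu_cg_{ab}),\label{Q1}\\
\Phi_{ab}&:=P_a{}^cP_{cb}-\na_a\mu_b-\nu g_{ab}=0,\label{Q2}
\end{align}
where $\nu:=(|P|^2-\na^a\mu_a)/n$, so that $\Phi$ is trace-free. These
equations say that $g$ is the scale in which $\langle HX,X\rangle=1$, for
a parallel symmetric tractor $H$ (Lemma \ref{Hlem}). Einstein metrics are
quadric. So are special Einstein products, which in general are not
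conformally Einstein \cite{GL}. A quadric metric need not have constant
scalar curvature. Every Riemannian conformal structure with reduced
restricted holonomy has a quadric representative on a dense open set
(Proposition \ref{hol}).

\begin{theorem}\label{main}
Let $g$ be a quadric metric of any signature, let $0\leq k\leq n/2$ and
let $\ell\geq1$. Let $A_\la$, $B_\la$, $S_\la$ be the operators
\eqref{A}--\eqref{S}. They are polynomial in $\la$, and have orders at most
$2$, $4$, $4$. Put $\widehat S_\la:=S_\la/(\be^2-(\la-2)^2)$. Then
\begin{equation}\label{fact}
L_k^\ell=\lim_{\epsilon\to0}\begin{cases}
A_{1+\epsilon}\,\widehat S_{3+\epsilon}\,\widehat S_{5+\epsilon}\cdots
\widehat S_{\ell+\epsilon}&\ell\text{ odd},\\
B_{2+\epsilon}\,\widehat S_{4+\epsilon}\,\widehat S_{6+\epsilon}\cdots
\widehat S_{\ell+\epsilon}&\ell\text{ even}.
\end{cases}
\end{equation}
One may simply put $\epsilon=0$, unless $k<n/2$ and $w$ is a positive even
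integer. In that case only $\widehat S_{\be+2+\epsilon}$ has a pole, and its
product with its left neighbour is regular; these two give one factor of
order at most eight. In all cases
\begin{equation}\label{rec}
\bigl(\be^2-(\ell-2)^2\bigr)L_k^\ell=L_k^{\ell-2}S_\ell,\qquad\ell\geq3 .
\end{equation}
\end{theorem}

\noindent For $n$ even and $\ell\geq n/2$ we define $L_k^\ell$ by an exactly
Ricci-flat ambient metric (Lemma \ref{amb}), as \cite{GS} does in the
Einstein case. The factorisations of \cite{GS} and \cite{CM} are special
cases of \eqref{fact}; see Remark \ref{special}.

The second theorem shows that the hypothesis of Theorem \ref{main} is
exactly the right one for \eqref{rec}, and that the Einstein hypothesis is
exactly the right one for the theorem of \cite{GS}. A single pair
$(k,\ell)$ suffices. We say that $L$ \emph{divides} $L'$ if $L'=L\circ S$
for some differential operator $S$. Nothing else is assumed about $S$.

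\begin{theorem}\label{conv}
Let $g$ be any pseudo-Riemannian metric and let $1\leq k\leq n/2$. If $n$
is even, assume $\ell<n/2$.
\begin{enumerate}
\item[(i)] For $\ell\geq2$, the operator $L_k^\ell$ is a composition of
$\ell$ operators $a_id\de+b_i\de d+Z_i$, with constants $a_i,b_i$ and
bundle endomorphisms $Z_i$, if and only if $g$ is Einstein.
\item[(ii)] For $\ell\geq2$ and $\ell-1\neq\be$, the operator $L_k^{\ell-1}$
divides $L_k^\ell$ if and only if $g$ is Einstein.
\item[(iii)] For $\ell\geq3$ and $\ell-2\neq\be$, the operator $L_k^{\ell-2}$
divides $L_k^\ell$ if and only if $g$ is quadric.
\end{enumerate}
\end{theorem}

\noindent The excluded values of $\ell$ admit no such factorisation,
because $\de L_k^\be=0$ by \cite{BG}, while $\de L_k^\ell\neq0$ for
$\ell\neq\be$. We do not prove a converse for $k=0$, and we do not treat
divisibility by $L_k^{\ell-j}$ for $j\geq3$. Nor do we claim that the
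factors in \eqref{fact} commute.

The use of a parallel tractor to lower the weight comes from \cite{Go,GS}.
Here we use the algebraic action $N$ of $H$ on ambient forms. The operator
$\tde N\td$ carries formal solutions of an ambient Maxwell type system to
formal solutions of weight lower by two (Proposition \ref{shift}).
Letting the weight vary then treats all cases at once.

\section{Background: quadric metrics and conformal geometry}

We follow the curvature and tractor conventions of \cite{GS}, and
trivialise density bundles by $g$. The Weyl tensor is $C_{abcd}$. We write
$\ep_\xi$ and $\io_\xi$ for exterior and interior multiplication by a
covector, and $\Delta=d\de+\de d$. An endomorphism $h$ of $TM$ acts on forms
as a derivation $h\sharp$, normalised so that $\mathrm{id}\sharp$ is the
degree. We put
$$
K[h]:=\operatorname{tr}h-2h\sharp,\qquad K:=K[P].
$$
For symmetric $h$,
\begin{equation}\label{comm}
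[\Delta,h\sharp]=-2(\na^ah)\sharp\na_a+
(\text{an endomorphism universally linear in }\na^2h).
\end{equation}
Indeed, the Weitzenb\"ock term is a multiple of $R_{abcd}E^{ab}E^{cd}$,
where $E^{ab}=\ep^a\io^b-\ep^b\io^a$. By the pair symmetry of $R$, its
commutator with $h\sharp$ is linear in $[\na_a,\na_b]h$.

\subsection{Tractor calculus}
The metric $g$ splits the standard tractor bundle \cite{BEG} by
$X,Z_a,Y$. The nonzero products are $\langle X,Y\rangle=1$ and
$\langle Z_a,Z_b\rangle=g_{ab}$, and
$$
\na_aX=Z_a,\qquad\na_aZ_b=-g_{ab}Y-P_{ab}X,\qquad\na_aY=P_a{}^bZ_b .
$$
The tractor curvature kills $X$. If the Cotton tensor vanishes, it also
kills $Y$, and it acts on the $Z$-slot by the Weyl tensor.

\begin{lemma}\label{Hlem}
A metric is quadric if and only if there is a parallel self-adjoint tractor
endomorphism $H$ with $\langle HX,X\rangle=1$. One may then take
\begin{equation}\label{H}
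\begin{gathered}
HX=Y+\mu X,\qquad HZ_a=P_a{}^bZ_b+\mu Z_a+\mu_aX,\\
HY=\mu Y+\mu^aZ_a+\nu X .
\end{gathered}
\end{equation}
The values of $P$, $d\mu$ and $\nu$ at a point can be prescribed arbitrarily
among germs of conformally flat quadric metrics.
\end{lemma}

\begin{proof}
Given $H$, differentiating $\langle HX,X\rangle=1$ gives $HX=Y+\mu X$ for
some function $\mu$. A further differentiation and self-adjointness give
\eqref{H} for some function $\nu$. An endomorphism of the form \eqref{H} is
parallel exactly when \eqref{Q1}, \eqref{Q2} and $d\nu=2P\,d\mu$ hold. The
trace of \eqref{Q1} gives $dJ=-(n+2)d\mu$, so we may normalise $\mu$ by
adding a multiple of the identity to $H$.

The third equation follows from the first two. Indeed, \eqref{Q1} gives
$$
\operatorname{div}P^2=-(n+4)P\,d\mu-J\,d\mu,\qquad
d|P|^2=-4P\,d\mu-2J\,d\mu .
$$
Substituting \eqref{Q2} in
$\na^a\na_a\mu_b-\na_b\na^a\mu_a=(n-2)P_{ab}\mu^a+J\mu_b$ then gives
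$(n-1)(d\nu-2P\,d\mu)=0$.

For the last claim take a flat metric $g_0$. Define $H$ at a point by
\eqref{H} with the desired data, and extend it to be parallel. At that
point $\tau=\langle HX,X\rangle$ satisfies $\tau=1$ and $d\tau=0$. So the
quadric metric $\tau^{-1}g_0$ has the same splitting there as $g_0$, and
has the desired data.
\end{proof}

\begin{proposition}\label{hol}
Suppose the conformal holonomy of a simply connected Riemannian conformal
manifold is not $SO_0(n+1,1)$. Then the conformal class contains a quadric
metric on a dense open set.
\end{proposition}

\begin{proof}
A proper connected Lie subgroup of $SO_0(n+1,1)$ is reducible \cite{DO}.
So the holonomy preserves either a nondegenerate proper subspace or a null
line. In the first case let $H$ be the orthogonal projection. In the second,
the parallel line is not orthogonal to $X$ on any open set, since $X$ and
its derivatives span the tractor bundle. As the curvature kills $X$, the
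line is flat. It thus has a parallel section $I$, and we put
$H=I\otimes I$.

If $\langle HX,X\rangle$ vanished on an open set, then $X$ would be an
eigenvector of $H$ there, with locally constant eigenvalue. Differentiating
would show that $H$ is scalar, which it is not. Now apply Lemma \ref{Hlem}
to $\pm H$ on the set where $\langle HX,X\rangle\neq0$.
\end{proof}

\subsection{The ambient metric}
The Fefferman--Graham ambient metric in normal form is
\begin{equation}\label{gt}
\tilde g=2\,dt\,du+t^2g_\rho,\qquad u=t\rho,\qquad
g_\rho=g+2\rho P+\rho^2(P^2+\Omega)+\cdots .
\end{equation}
The Ricci-flat condition determines $g_\rho$ to all orders if $n$ is odd,
and modulo $\rho^{n/2}$ if $n$ is even. For $n\neq4$, the tensor
$(4-n)\Omega$ is the Bach tensor. See \cite[Chapter 3]{FG}.

The next lemma extends the formula of \cite{GL} for special Einstein
products. The construction is close to that of Armstrong and Leistner
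\cite{AL}.

\begin{lemma}\label{amb}
If $g$ is quadric, then $g_\rho=g((1+\rho P)\,\cdot,(1+\rho P)\,\cdot)$ makes
$\tilde g$ Ricci-flat. Moreover $H$ extends to a parallel self-adjoint
endomorphism of the ambient tangent bundle. Its action on ambient forms is
\begin{equation}\label{N}
N=\mu\deg+P\sharp+dt\wedge\io(\pa_u)+du\wedge\io(v+\nu\pa_t)
+\alpha\wedge\io(\pa_t),
\end{equation}
where $\alpha=(t+uP)d\mu$ and $v=(t+uP)^{-1}\operatorname{grad}\mu$.
\end{lemma}

\begin{proof}
By \eqref{Q1} the Cotton tensor vanishes. Since $H$ commutes with the
tractor curvature, $P$ commutes with each endomorphism $C_{ab}$. Pull back
the tractor bundle and its connection to the ambient space, and let
$\theta=\na(tX+uY)$. Then
$$
\theta(\pa_t)=X,\qquad\theta(\pa_u)=Y,\qquad\theta(\pa_a)=(t+uP)_a{}^bZ_b .
$$
Near $u=0$ this identifies the ambient tangent bundle with the tractor
bundle, and $\tilde g$ with the tractor metric. The resulting metric
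connection is torsion-free, because the curvature kills $X$ and $Y$. Its
only curvature components are $(t+uP)^{-1}C_{ab}(t+uP)=C_{ab}$, so it is
Ricci-flat. Transporting \eqref{H} by $\theta$ gives \eqref{N}.
\end{proof}

\section{Conformal operators on weighted forms}\label{ops}

In this section $g_\rho$ is \emph{any} family of metrics with $g_0=g$. The
tensors $P$ and $\Omega$ are defined by \eqref{gt}. We fix
$0\leq k\leq n/2$ and drop $k$ from the notation.

\subsection{Ambient calculus}
Let $\bX=t\pa_t+u\pa_u$ and $Q=|\bX|^2=2tu$. Without subscripts, $\io$ and
$\ep$ denote interior and exterior multiplication by $\bX$. Let
$\jmath:M\to\{t=1,\,u=0\}$ be the inclusion. An ambient $j$-form $\omega$ has
\emph{weight} $w$ if $\mathcal L_{\bX}\omega=w\omega$. Its \emph{index} is
then $w-j+n/2$. Since $\tilde\na\bX=\mathrm{id}$, we have the standard
identities (cf.\ \cite{BG})
\begin{equation}\label{ids}
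\begin{gathered}
\td\io+\io\td=\mathcal L_{\bX},\qquad\tde\io+\io\tde=0,\qquad
[\tD,\io]=2\tde,\\
[\td,Q]=2\ep,\qquad[\tde,Q]=-2\io .
\end{gathered}
\end{equation}
If $Q^j\omega$ has index $\la$, then
\begin{equation}\label{sl2}
\tD(Q^j\omega)=Q^j\tD\omega-4j(\la-j)Q^{j-1}\omega .
\end{equation}

Put $K_\rho=K[\frac12g_\rho^{-1}g_\rho']$, where a prime denotes $\pa_\rho$.
This is the logarithmic derivative of the $L^2$ product of $g_\rho$ on
forms. Hence
\begin{equation}\label{Krho}
\de_\rho'=[\de_\rho,K_\rho],\qquad K_\rho=K+\rho K[\Omega-P^2]+\cdots .
\end{equation}
Write
$\omega=\omega_0+dt\wedge\omega_t+du\wedge\omega_u+dt\wedge du\wedge\omega_{tu}$.
Taking the formal adjoint of $\td=d+dt\wedge\pa_t+du\wedge\pa_u$ gives, at
$t=1$,
\begin{equation}\label{tde}
\begin{aligned}
(\tde\omega)_0&=\de_\rho\omega_0-D_t\omega_u-D\omega_t,&
(\tde\omega)_t&=-\de_\rho\omega_t+D_t\omega_{tu},\\
(\tde\omega)_u&=-\de_\rho\omega_u-D\omega_{tu},&
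(\tde\omega)_{tu}&=\de_\rho\omega_{tu}.
\end{aligned}
\end{equation}
Here $D=\pa_\rho+K_\rho$. On a component which is a $j$-form on $M$,
homogeneous of degree $h$ in $(t,u)$, we have $D_t=h+n-2j-\rho D$.

\begin{definition}\label{Ldef}
For a $k$-form $f$ and $w=\ell-\be$, put
$$
L^\ell f:=\js\tD^\ell\Bigl(t^w\bigl((\be+\ell)f+d\rho\wedge\de f\bigr)\Bigr).
$$
\end{definition}

\noindent For the Fefferman--Graham family this is the Branson--Gover
operator, up to a nonzero constant. Along $Q=0$, the form to which
$\tD^\ell$ is applied is a nonzero multiple of the tractor form $Mf$ of
\cite{GS}; see Section 4 there.

By \eqref{Krho} and \eqref{tde}, $L^\ell$ is a noncommutative polynomial in
$d$, $\de$ and the Taylor coefficients of $K_\rho$. Its numerical
coefficients depend only on $n,k,\ell$. Give $d$ and $\de$ degree $1$, $\rho$
degree $-2$, and the $j$th coefficient of $K_\rho$ degree $2j+2$. Then every
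word in $L^\ell$ has degree $2\ell$. In particular $L^\ell$ depends only on
$g_\rho$ modulo $\rho^{\ell+1}$.

\subsection{Formal solutions}
For real $\la>0$ we use the abbreviations
\begin{equation}\label{abbr}
p=\be+\la,\quad\bp=\be-\la,\quad q=p-2,\quad\bq=\bp+2,\quad c=\la-1 .
\end{equation}
A $k$-form $F$ of index $\la$ has weight $w=-\bp$. If $\io F=0$, then
$F=t^w(a+d\rho\wedge b)$ with $a$ and $b$ independent of $t$. Put $e=a'-db$.
At $t=1$ we have $(F_0,F_t,F_u)=(a,-\rho b,b)$, and $G=\td F$ has components
\begin{equation}\label{G}
G_0=da,\qquad G_t=wa-\rho e,\qquad G_u=e,\qquad G_{tu}=wb .
\end{equation}
Thus \eqref{tde} gives
\begin{align}
(\tde F)_0&=\de_\rho a-pb+2\rho Db,\label{e1}\\
(\tde G)_0&=\de_\rho da+\bp(db+K_\rho a)-2ce+2\rho De,\label{e2}\\
(\tde G)_u&=-\de_\rho e+\bp Db.\label{e3}
\end{align}
We call $F$ a \emph{solution of order} $j\geq1$ if
$$
\io F=0,\qquad\tde F=O(Q^j),\qquad\tD F=O(Q^{j-1}).
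$$
The last condition may be replaced by $\tde\td F=O(Q^{j-1})$. The following
lemma is a version of the extension arguments of \cite{GJMS,BG}; compare
also \cite{GLW}.

\begin{lemma}\label{ext}
Let $f$ be a $k$-form on $M$. Define
$$
F_1=t^w(f+p^{-1}d\rho\wedge\de f),\qquad
F_{j+1}=F_j+\frac{Q^jV_j}{4j(\la-j)}\quad(\la\neq j),
$$
where $\tD F_j=Q^{j-1}V$ and $V_j=V-t^{-1}dt\wedge\io V$. Then $F_j$ is a
solution of order $j$.

If $F$ is any solution of index $\ell$ and order $\ell$, and
$\tD F=Q^{\ell-1}V$, then
\begin{equation}\label{obs}
L^\ell\js F=4^{\ell-1}(\ell-1)!^2\,(\be+\ell)\,\js V .
\end{equation}
\end{lemma}

\begin{proof}
The case $j=1$ follows from \eqref{tde} and \eqref{e1}. Suppose $F_j$ has
order $j$. As $\io\tD F_j=-2\tde F_j$, we have $V_j=V+O(Q)$. So
$\tD F_{j+1}=Q^jW$ for some $W$, by \eqref{sl2}. Also $\io F_{j+1}=0$, and
therefore $\tde F_{j+1}=-\frac12Q^j\io W$. This form has index $\la-1$. The
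coefficients of $Q^{j-1}$ in $\tD\tde F_{j+1}=\tde\tD F_{j+1}$ give
$$
2j(\la-1-j)\,\io W=-2j\,\io W+O(Q).
$$
Thus $\io W=O(Q)$, and $F_{j+1}$ has order $j+1$.

Now let $\la=\ell$. By \eqref{e1}, $F=F_1+O(Q)$. By \eqref{sl2} and
$\sum_{i=0}^{\ell-1}(\ell-1-2i)=0$, the operator $\tD^\ell$ maps $O(Q)$ forms
of index $\ell$ to $O(Q)$ forms. So $L^\ell\js F=(\be+\ell)\js\tD^\ell F$.
Applying \eqref{sl2} a further $\ell-1$ times produces the factor
$\prod_{i=1}^{\ell-1}4i(\ell-i)$, which proves \eqref{obs}.
\end{proof}

\section{Factorisation of the operators $L_k^\ell$}

Put $d_K=[d,K]$ and $\de_K=[K,\de]$. Write $\ep_\mu$ and $\io_\mu$ for
exterior and interior multiplication by $d\mu$. With the abbreviations
\eqref{abbr}, define operators on $k$-forms by
\begin{align}
A_\la&=p\,\de d+\bp\,d\de+p\bp K,\label{A}\\
B_\la&=(\Delta+qK)A_\la-2c\bigl(p\,\de_Kd+\bp\,d_K\de+p\bp K[P^2]\bigr),
\label{B}\\
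S_\la&=\bq B_\la+2(c-1)\bigl(d\de A_\la-c\,\Theta_\la\bigr),\label{S}
\end{align}
where
\begin{multline*}
\Theta_\la=p\bq\,(\de_K-2c\,\io_\mu)d+p\bp\,d(\de_K-2\la\,\io_\mu)\\
-2\bp\bq\bigl(p\,\de\ep_\mu+(p-1)\ep_\mu\de-p(p-1)\nu\bigr).
\end{multline*}
In this section $g$ is quadric and $g_\rho$ is as in Lemma \ref{amb}. In
particular $\Omega=0$.

\begin{lemma}\label{jets}
Let $F$ be a solution of index $\la$ and order $j\geq2$, and let $f=\js F$.
At $\rho=0$ we have $pb=\de f$ and $2cp\,e=A_\la f$. If $j\geq3$, then also
$4c(c-1)p\,De=B_\la f$.
\end{lemma}

\begin{proof}
The first two claims are \eqref{e1} and \eqref{e2} at $\rho=0$. For the
third, differentiate \eqref{e2} and use $a'=e+db$. At $\rho=0$ this gives
$$
2(c-1)De-2cKe=-\de_Kdf+\de de
+\bp\bigl(db'-K[P^2]f+Ke+Kdb\bigr).
$$
By \eqref{e3}, $\bp b'=\de e-\bp Kb$. Since $\bp+2c=q$, we obtain
$$
2(c-1)De=(\Delta+qK)e-\de_Kdf-\bp\,d_Kb-\bp K[P^2]f .
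$$
Now multiply by $2cp$.
\end{proof}

The derivation $N$ is parallel. So it preserves weights, and it commutes
with $\tD$ by the ambient case of \eqref{comm}. Hence
$$
\Lambda:=\tde N\td
$$
commutes with $\tD$ and lowers weights by two.

Suppose $\io V=O(Q)$ and $j\geq2$. By \eqref{ids},
$\Lambda(Q^jV)=Q^{j-2}V'$ with $V'=-4j(j-1)\io N\ep V+O(Q)$. Now
$N\ep=\ep_{H\bX}+\ep N$. Along the image of $\jmath$ we have
$\langle H\bX,\bX\rangle=1$, and $\js\ep=0$. Therefore
\begin{equation}\label{lower}
\Lambda(Q^jV)=Q^{j-2}V',\qquad\io V'=O(Q),\qquad
\js V'=-4j(j-1)\js V .
\end{equation}

\begin{proposition}\label{shift}
Let $F$ be a solution of index $\la>2$ and order $j\geq3$, and suppose
$\bq\neq0$. Then $TF:=-\bq^{-1}\io\td\Lambda F$ is a solution of index
$\la-2$ and order $j-2$. Moreover
\begin{equation}\label{TS}
\td\,TF=\td\Lambda F,\qquad S_\la\js F=-4c(c-1)p\bq\;\js TF .
\end{equation}
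\end{proposition}

\begin{proof}
Put $\eta=\Lambda F$, which has weight $w-2=-\bq$. Cartan's formula gives
$TF=\eta+\bq^{-1}\td\io\eta$. Hence $\td\,TF=\td\eta$, and clearly $\io TF=0$.

Write $\tde\td F=Q^{j-1}V$. Since $\io\tde\td F=-w\tde F$, we have
$\io V=O(Q)$. As $\tde\eta=0$, \eqref{lower} gives
$$
\tde\td\,TF=\tD\Lambda F=\Lambda\tde\td F=Q^{j-3}V',\qquad\io V'=O(Q).
$$
Then $\bq\,\tde TF=\io\tde\td\,TF=O(Q^{j-2})$. So $TF$ has order $j-2$.

It remains to compute $\js TF=\eta_0+\bq^{-1}d\eta_t$, where components are
taken at $t=1$, $\rho=0$. On $(k+1)$-forms the first two terms of \eqref{N}
give
$$
N_0=(k+1)\mu+P\sharp=-\tfrac12K-\be\mu .
$$
This commutes with $D$ and $D_t$, because $K_\rho$ is a function of $P$.
Also $[\de,N_0]=\frac12\de_K+\be\io_\mu$. Let $G=\td F$. The form
$\omega=(N-N_0)G$ has components
\begin{gather*}
\omega_0=\alpha\wedge G_t,\qquad\omega_t=G_u,\qquad\omega_{tu}=\io(v)G_t,\\
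\omega_u=\nu G_t-\alpha\wedge G_{tu}+\io(v)G_0 .
\end{gather*}
At $\rho=0$ we have $\tde G=0$. There $D_t$ acts as $p-1$ on $\omega_u$, and
as $p$ on $\omega_{tu}$. With $f=\js F$, equations \eqref{tde} and \eqref{G}
give
\begin{align*}
\eta_0&=[\de,N_0]df-\bp\,\de\ep_\mu f
-(p-1)(-\bp\nu f+\bp\,\ep_\mu b+\io_\mu df)-De\\
&=-De+\tfrac12(\de_K-2c\,\io_\mu)df-\bp\,\de\ep_\mu f
+\bp(p-1)(\nu f-\ep_\mu b),\\
\eta_t&=\bp[\de,N_0]f-\de e-p\bp\,\io_\mu f
=-\de e+\tfrac12\bp(\de_K-2\la\,\io_\mu)f .
\end{align*}
By Lemma \ref{jets}, $-4c(c-1)p(\bq\eta_0+d\eta_t)$ is exactly $S_\la f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\ell=\ell_0+2r$ with $\ell_0\in\{1,2\}$. Let $\la=\ell+\epsilon$ with
$0<|\epsilon|<\frac12$, and let $F=F_{\ell+1}$ be the extension of $f$ from
Lemma \ref{ext}. The forms $F_\ell$ and $V_\ell$ depend smoothly on $\la$
near $\ell$. Let $V$ be the value of $V_\ell$ at $\la=\ell$. Then, with all
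derivatives,
$$
\epsilon F\to Q^\ell V/(4\ell),\qquad\io V=0,
$$
and $L^\ell f$ is given by \eqref{obs}.

By Proposition \ref{shift}, $T^rF$ is a solution of index $\ell_0+\epsilon$
and order $\ell_0+1$. Its boundary value is
\begin{equation}\label{fr}
f_r=\prod_m\frac{-S_{m+2+\epsilon}}
{4(m+\epsilon)(m+1+\epsilon)(\be+m+2+\epsilon)(\be-m-\epsilon)}\,f ,
\end{equation}
where $m=\ell_0,\ell_0+2,\dots,\ell-2$ increases from left to right.

Since $\Lambda$ kills closed forms, $\td\,T^rF=\td\Lambda^rF$. Let $e$ be the
$u$-component of this form at $t=1$. Applying \eqref{lower} $r$ times gives
$$
\epsilon e\to2^{\ell_0-2}(-4)^r(\ell-1)!\,\rho^{\ell_0-1}\js V
+O(\rho^{\ell_0}).
$$
Let $U_\epsilon$ be $A_{1+\epsilon}$ if $\ell_0=1$, and $B_{2+\epsilon}$ if
$\ell_0=2$. Lemma \ref{jets}, applied to $T^rF$, shows that
$$
U_\epsilon f_r\to4^{\ell_0-1}(\be+\ell_0)(-4)^r(\ell-1)!\,\js V .
$$
Insert \eqref{fr}, and use $\prod_mm(m+1)=(\ell-1)!$ and
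$4^{\ell_0-1}16^r=4^{\ell-1}$. The result is
$$
U_\epsilon\prod_m\frac{S_{m+2+\epsilon}}{\be-m-\epsilon}\,f\to
4^{\ell-1}(\ell-1)!^2(\be+\ell)\prod_m(\be+m)\,\js V
=\prod_m(\be+m)\,L^\ell f .
$$
This proves \eqref{fact}, and \eqref{rec} follows.

A denominator vanishes at $\epsilon=0$ only if $\be$ is one of the integers
$m$. This is the exceptional case in the statement. At $\la=\be+2$ we have
$\bq=0$, so $S_{\be+2}$ has the form $d\circ(\cdots)$. At $\la=\be$ we have
$\bp=0$, so each of $A_\be$, $B_\be$, $S_\be$ has the form $(\cdots)\circ d$.
The product of $S_{\be+2+\epsilon}$ with its left neighbour therefore
vanishes at $\epsilon=0$, which cancels the simple pole.
\end{proof}

\begin{remark}\label{special}
If $g$ is Einstein, then $d_K=\frac{2J}nd$, $\de_K=\frac{2J}n\de$ and
$\nu=J^2/n^2$. In this case $(\be^2-c^2)S_\la=Y_{\la-1}Y_\la$, where
$$
Y_\la=\bp(\be+c)\,d\de+p(\be-c)\,\de d+\tfrac{2J}n\,p\bp(\be^2-c^2).
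$$
Up to sign, the $Y_j$ are the generic second order factors of \cite{GS}.
On a special Einstein product with $k=0$, the operator $S_\la$ is $p\bq$
times the factor $D_{\la-1}$ of \cite{CM}.
\end{remark}

\section{Metrics for which the operators factor}

Assume now $1\leq k\leq n/2$. We form symbols by replacing $\na_a$ with
$\xi_a$, and write $\si_j$ for the symbol of order $j$.

On flat space \eqref{fact} telescopes to \eqref{lead}. So $L_\circ^\ell$ is
the sum of those words of $L^\ell$ that contain only $d$ and $\de$. For
$m\neq\be$, the leading symbol $\si(L^m)$ is invertible at non-null $\xi$.
This gives the following test.
\begin{itemize}
\item[$(*)$] If $m\neq\be$ and $L^mS$ has order at most $j$, then $S$ has
order at most $j-2m$, and $\si(L^m)^{-1}\si_j(L^mS)$ is polynomial in $\xi$.
\end{itemize}

\subsection{A constant coefficient model}
The universal coefficients of $L^\ell$ may be computed from any family
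$g_\rho$. Take $g$ flat, and let
$g_\rho=g+2\rho P+\rho^2(P^2+\Omega)$, with $P$ and $\Omega$ constant and
diagonal in orthonormal coordinates. Let $E$ be the span of
$dx^{k+1},\dots,dx^n$, and note that $\dim E\geq2$. For $\xi\in E$ put
$$
f=\exp(\xi\cdot x)\,\omega,\qquad\omega=dx^1\wedge\dots\wedge dx^k .
$$
Below, $O(j)$ denotes a polynomial in $\xi$ of degree at most $j$.

\begin{lemma}\label{model}
We have $L^\ell f=(\be+\ell)\pi_\ell(\xi)f$, where
\begin{align}
\pi_\ell&=y_0^\ell+\kappa_\ell\,y_0^{\ell-2}y_1+O(2\ell-4),\label{m1}\\
\pi_\ell&=\bigl(y_0^2+2(\ell-1)^2y_1\bigr)\pi_{\ell-2}
+(\kappa'_\ell-\kappa'_{\ell-2})y_0^{\ell-3}y_2+O(2\ell-6),\label{m2}
\end{align}
the second formula holding for $\ell\geq3$. The $y_i$ do not depend on
$\ell$, and up to additive constants
$$
y_0=-|\xi|^2,\qquad y_1=2P(\xi,\xi),\qquad y_2=(\Omega-3P^2)(\xi,\xi).
$$
Also $\kappa_\ell>\kappa_{\ell-1}\geq0$ for $\ell\geq2$, and
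$\kappa'_\ell>\kappa'_{\ell-2}$ for $\ell\geq3$.
\end{lemma}

\begin{proof}
We have $\de_\rho f=0$, and $K_\rho f=\chi(\rho)f$ for a function $\chi$. We
seek a solution with $b=0$ and $a=\psi(\rho)\exp(-\frac12\int_0^\rho\chi)f$,
where $\psi(0)=1$. This substitution is the one used in \cite{FG2}. Then
$\tde F=0$, and the only component of $\tD F$ is \eqref{e2}. Apart from the
exponential factor and $f$, it equals
$$
y(\rho)\psi-2(\ell-1)\psi'+2\rho\psi'',
$$
where
$$
y(\rho)=\sum y_i\rho^i=-g_\rho^{-1}(\xi,\xi)+(\be-1)\chi
-\rho(\chi'+\tfrac12\chi^2).
$$
Put $\gamma_j=2j(\ell-j)$. Solving for the coefficients of $\psi$ and using
\eqref{obs}, we find $\pi_\ell=s_\ell$, where $s_0=1$, $s_j=0$ for $j<0$, and
$$
s_j=y_0s_{j-1}+\gamma_{j-1}y_1s_{j-2}
+\gamma_{j-1}\gamma_{j-2}y_2s_{j-3}+\cdots .
$$
Each $y_i$ has degree at most two in $\xi$. This gives \eqref{m1}, with
$\kappa_\ell=\sum_{j=1}^{\ell-1}\gamma_j$.

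The terms of $s_\ell$ involving only $y_0$ and $y_1$ form Sylvester's
tridiagonal determinant, whose value is
$\prod_{j=0}^{\ell-1}\bigl(y_0+(\ell-1-2j)\sqrt{-2y_1}\bigr)$. The only other
term that can have degree above $2\ell-6$ is $\kappa'_\ell y_0^{\ell-3}y_2$,
with $\kappa'_\ell=\sum_{j=1}^{\ell-2}\gamma_j\gamma_{j+1}$. This gives
\eqref{m2}. The inequalities hold because $\gamma_j$ increases with $\ell$.
\end{proof}

\subsection{Second order factors}

\begin{proof}[Proof of Theorem \ref{conv}(i) and (ii)]
Einstein metrics have both properties, by \cite[Theorems 1.1 and 5.2]{GS}.
For the converse, put $\si^\ell_P=\si_{2\ell-2}(L^\ell-L^\ell_\circ)$. This
is linear and equivariant in $P$. Let $\Pi=|\xi|^{-2}\io_\xi\ep_\xi$.

Suppose $L^\ell$ is a product as in (i). Comparing leading symbols gives
$\prod(a_id\de+b_i\de d)=L^\ell_\circ$. Hence at each point there is an
endomorphism $Z$ such that
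$$
\Pi\,\si^\ell_P\,\Pi=|\xi|^{2\ell-2}\,\Pi Z\Pi .
$$

Suppose instead that $L^\ell=L^{\ell-1}S$ as in (ii). Choose
$Y=a\,d\de+b\,\de d$, with constant coefficients, such that
$L_\circ^\ell=L_\circ^{\ell-1}Y$. By $(*)$, $S-Y$ is an endomorphism $Z$, and
$$
\si^\ell_P-\si_P^{\ell-1}\si(Y)=\si(L^{\ell-1})Z .
$$

In either case, the symmetric tensors $P$ for which such a $Z$ exists form
an $O(g)$-invariant subspace. If a diagonal $P$ lies in it, apply the
equation to $\omega$, with $\xi\in E$. By \eqref{m1}, $P(\xi,\xi)$ must be a
multiple of $|\xi|^2$ on $E$. So the subspace does not contain all
trace-free tensors. By irreducibility it is contained in $\mathbb Rg$, and
$g$ is Einstein.
\end{proof}

\subsection{Fourth order factors}

\begin{proof}[Proof of Theorem \ref{conv}(iii)]
One direction is \eqref{rec}. For the other, put $m=\ell-2$ and $\la=\ell$,
and let
$$
\cR=(\be^2-m^2)L^\ell-L^mS_\ell .
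$$
This expression makes sense for any family $g_\rho$ and any functions $\mu$
and $\nu$. It vanishes for quadric metrics. If $L^m$ divides $L^\ell$, then it
divides $\cR$. We shall read off \eqref{Q1} and \eqref{Q2} from two
successive symbols of $\cR$.

\emph{Step 1: the structure of $\cR$.}
The words containing only $d$ and $\de$ cancel, as the flat metric shows.
So $\cR=\cR_1-L^m_\circ\Gamma+\cR_2$. Here $\cR_1$ collects the words made
from $d$, $\de$ and exactly one $K$, and
$$
\Gamma=4c(c-1)\bigl(cp\bq\,\io_\mu d+\ell p\bp\,d\io_\mu
+p\bp\bq\,\de\ep_\mu+(p-1)\bp\bq\,\ep_\mu\de\bigr)
$$
is the part of $S_\ell$ involving $d\mu$. The remainder $\cR_2$ has order at
most $2\ell-4$. Its symbol of that order is linear in
$(P\otimes P,\Omega,\nu)$.

Using $d^2=\de^2=0$ and $\de d=\Delta-d\de$, we write $\cR_1$ as a
combination of terms $\Delta^iW(K)\Delta^j$, where $W(K)$ is one of
$$
K,\quad d\de K,\quad Kd\de,\quad d\de Kd\de,\quad\de Kd,\quad dK\de .
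$$
Replace $K$ by $K[h]$, with $h$ symmetric. After division by powers of
$|\xi|^2$, the symbols of these six words span the space of functions
\begin{multline*}
v(h,\xi)=v_0K[h]+|\xi|^{-2}\bigl(v_1\ep_\xi\io_{h\xi}
+v_2\ep_{h\xi}\io_\xi+v_3\ep_\xi K[h]\io_\xi+v_4h(\xi,\xi)\bigr)\\
+|\xi|^{-4}v_5\,h(\xi,\xi)\ep_\xi\io_\xi ,
\end{multline*}
with constants $v_i$. This follows from $[K[h],\ep_\xi]=-2\ep_{h\xi}$ and its
adjoint. The space is stable under left multiplication by
$|\xi|^{-2}\ep_\xi\io_\xi$. It has dimension six: take $\xi=e_1$ in an
orthonormal coframe, and test on $h=e_2^2$, $e_1e_2$, $e_1^2$ in turn.

Move all powers of $\Delta$ in $\cR_1$ to the left. This leaves a combination
of the six terms $\Delta^iW(K)$, together with terms
$\Delta^iW([\Delta,K])\Delta^j$ of order at most $2\ell-3$. By Lemma
\ref{Hlem}, $\cR=0$ for metrics with arbitrary $P$ at a point. So the first
combination has all coefficients zero. Thus $\cR$ has order at most
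$2\ell-3$. By \eqref{comm}, there are universal constants $v_i$ such that
\begin{equation}\label{sym3}
\si(L^m)^{-1}\si_{2\ell-3}(\cR)=v(\na_\xi P,\xi)-\si(\Gamma).
\end{equation}

\emph{Step 2: equation \eqref{Q1}.}
The right side of \eqref{sym3} vanishes whenever \eqref{Q1} holds, since
$d\mu$ is arbitrary in Lemma \ref{Hlem}. Take $d\mu$ orthogonal to $\xi$.
Then $\na_\xi P=-(\xi\otimes d\mu+d\mu\otimes\xi)$, and this vanishing reads
\begin{multline*}
(2v_0-v_1)\ep_\xi\io_\mu+(2v_0-v_2)\ep_\mu\io_\xi\\
=4c(c-1)\bigl(p(\bp-2c)\ep_\xi\io_\mu+\bp\bq\,\ep_\mu\io_\xi\bigr).
\end{multline*}
Since $p(\bp-2c)-\bp\bq=-4c\ell$, we conclude that
\begin{equation}\label{nonzero}
v_2-v_1=-16\,\ell(\ell-1)^2(\ell-2)\neq0 .
\end{equation}

For the given metric, let $T_{abc}$ be the left side of \eqref{Q1} minus the
right side. By the Bianchi identity, $T$ is totally trace-free. The right
side of \eqref{sym3} equals $v(T_\xi,\xi)$, where
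$(T_\xi)_{bc}=\xi^aT_{abc}$. By $(*)$ this is polynomial in $\xi$.

The complex trace-free tensors $T$ with this last property form an
$O(n,\mathbb C)$-submodule. If it is nonzero, it contains one of the two
inequivalent irreducible components: the totally symmetric tensors, or
those with zero symmetrisation. On that component the $v_5$ term vanishes
identically. Indeed, in the first case it would otherwise have a double
pole along the null cone, and in the second $T(\xi,\xi,\xi)=0$. So
$|\xi|^2v(T_\xi,\xi)$ vanishes for null $\xi$.

Choose null covectors $\xi,\zeta$ with $\langle\xi,\zeta\rangle=1$, and a unit
covector $z$ orthogonal to both. The tensor
$$
T=\zeta\otimes(\zeta\otimes z+z\otimes\zeta)+s\,z\otimes\zeta\otimes\zeta
$$
lies in the first component for $s=1$, and in the second for $s=-2$. In both
cases $h=T_\xi=\zeta\otimes z+z\otimes\zeta$. Therefore
$$
v_1\ep_\xi\io_z+v_2\ep_z\io_\xi+v_3\ep_\xi K[h]\io_\xi=0
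$$
on $k$-forms. As $k-1\leq n-3$, there is a nonzero $(k-1)$-form $\theta$ on
the orthogonal complement of $\xi,\zeta,z$. Applying the last equation to
$z\wedge\theta$ and to $\zeta\wedge\theta$ gives $v_1=v_2=0$. This
contradicts \eqref{nonzero}. Hence \eqref{Q1} holds.

\emph{Step 3: equation \eqref{Q2}.}
We insert \eqref{Q1} in the Ricci identity
$$
\na^c\na_aP_{cb}-\na_a\na_bJ=nP_a{}^cP_{cb}-|P|^2g_{ab}-C_{acbd}P^{cd},
$$
and obtain $C_{acbd}P^{cd}=n\Phi_{ab}$. If $n=3$ this gives $\Phi=0$, and we
are done. The dimension $n=4$ is excluded by the range of $\ell$. So let
$n\geq5$. The Cotton tensor vanishes, so the Bach tensor is $n\Phi$. Thus
$$
\Omega=\tfrac n{4-n}\Phi,\qquad\na^2\mu=P^2-\nu g-\Phi .
$$

For any data satisfying \eqref{Q1}, the order of $\cR$ is at most $2\ell-4$.
Each word of $\cR_1-L^m_\circ\Gamma$ contains one of $[\Delta,K]$, $\ep_\mu$,
$\io_\mu$. Expand it in symmetrised derivatives of its argument. Commuting
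two derivatives lowers the order by two. So, by \eqref{comm} and the Leibniz
rule, its coefficient of order $2\ell-4$ is linear in $\na^2P$ and
$\na^2\mu$, and hence in $\na^2\mu$. Therefore $\si_{2\ell-4}(\cR)$ is a
universal linear function of $(\na^2\mu,P\otimes P,\Omega,\nu)$.
Substituting the last display, we get
$$
\si_{2\ell-4}(\cR)=\Sigma_1(P\otimes P,\nu)+\Sigma_2(\Phi),
$$
with universal equivariant linear maps $\Sigma_1$ and $\Sigma_2$. By Lemma
\ref{Hlem}, $\Sigma_1=0$. By $(*)$, the symbol
$\si(L^m)^{-1}\Sigma_2(\Phi)$ is independent of $\xi$.

The trace-free $\Phi$ with this property form an invariant subspace. By
irreducibility, it suffices to find one $\Phi$ outside it. In the constant
coefficient model take
$$
\mu=0,\qquad\nu=|P|^2/n,\qquad\Phi=P^2-\nu g,\qquad
\Omega=\tfrac n{4-n}\Phi,
$$
with $P$ chosen so that $\Phi$ is not scalar on $E$. These data satisfy
\eqref{Q1}, and $\si_{2\ell-4}(\cR)=\Sigma_2(\Phi)$. Moreover $S_\ell f$ is $f$
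times a polynomial in $\xi$.

Suppose this $\Phi$ were in the subspace. Then $\cR f$ would be $f$ times a
polynomial whose part of degree $2m$ is a multiple of $|\xi|^{2m}$. So
$\pi_\ell$ would be a polynomial multiple of $\pi_m$, modulo $O(2m-1)$. By
\eqref{m2}, the same would hold for $y_0^{m-1}y_2$. Comparing degrees, the
quadratic part of $y_2$ would be a multiple of $|\xi|^2$ on $E$. But
$$
3P^2-\Omega=3\nu g+\frac{4(n-3)}{n-4}\,\Phi
$$
is not scalar on $E$. So the subspace is zero, and the given metric has
$\Phi=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} S. Armstrong and T. Leistner, \emph{Ambient connections
realising conformal tractor holonomy}, Monatsh. Math. \textbf{152} (2007).
\bibitem{AG} E. Aubry and C. Guillarmou, \emph{Conformal harmonic forms,
Branson--Gover operators and Dirichlet problem at infinity},
arXiv:0808.0552.
\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's
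structure bundle for conformal, projective and related structures}, Rocky
Mountain J. Math. \textbf{24} (1994).
\bibitem{Br} T. Branson, \emph{Group representations arising from Lorentz
conformal geometry}, J. Funct. Anal. \textbf{74} (1987).
\bibitem{BG} T. Branson and A. R. Gover, \emph{Conformally invariant
operators, differential forms, cohomology and a generalisation of
$Q$-curvature}, Comm. Partial Differential Equations \textbf{30} (2005).
\bibitem{CM} J. S. Case and A. Malchiodi, \emph{A factorization of the GJMS
operators of special Einstein products and applications}, arXiv:2310.12013.
\bibitem{DO} A. J. Di Scala and C. Olmos, \emph{The geometry of homogeneous
submanifolds of hyperbolic space}, Math. Z. \textbf{237} (2001).
\bibitem{FG} C. Fefferman and C. R. Graham, \emph{The ambient metric},
Annals of Mathematics Studies 178, Princeton University Press, 2012.
\bibitem{FG2} C. Fefferman and C. R. Graham, \emph{Juhl's formulae for GJMS
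operators and $Q$-curvatures}, arXiv:1203.0360.
\bibitem{FS} M. Fischmann and P. Somberg, \emph{The boundary value problem
for Laplacian on differential forms and conformally Einstein infinity},
arXiv:1508.01511.
\bibitem{Go} A. R. Gover, \emph{Laplacian operators and $Q$-curvature on
conformally Einstein manifolds}, Math. Ann. \textbf{336} (2006).
\bibitem{GLW} A. R. Gover, E. Latini and A. Waldron,
\emph{Poincar\'e--Einstein holography for forms via conformal geometry in
the bulk}, arXiv:1205.3489.
\bibitem{GL} A. R. Gover and F. Leitner, \emph{A sub-product construction of
Poincar\'e--Einstein metrics}, arXiv:math/0608044.
\bibitem{GS0} A. R. Gover and J. \v Silhan, \emph{Conformal operators on
forms and detour complexes on Einstein manifolds}, arXiv:0708.3854.
\bibitem{GS} A. R. Gover and J. \v Silhan, \emph{Conformal operators on
weighted forms; their decomposition and null space on Einstein manifolds},
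arXiv:1211.5330.
\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling,
\emph{Conformally invariant powers of the Laplacian, I: Existence},
J. London Math. Soc. \textbf{46} (1992).
\bibitem{Ho} D. Hong, \emph{Intertwinors on differential forms over the
product of spheres}, arXiv:1601.04440.
\end{thebibliography}

\end{document}
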